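\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\title[Van der Waerden spaces and Hindman spaces]{Superfilters, van der Waerden spaces, and Hindman spaces}
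\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of van der Waerden and Hindman give rise to two strong forms of
sequential compactness. Kojman and Shelah, assuming the Continuum Hypothesis,
and Jones, assuming Martin's Axiom, constructed a van der Waerden space that is
not a Hindman space. We construct such a space in ZFC, by means of a
diagonalization theorem for superfilters. We then prove that every function on
the natural numbers maps some infinite set of finite sums onto a set with no
arithmetic progression of length four, and use this to answer Jones's question
about the converse: Under a hypothesis much weaker than the Continuum
Hypothesis, there is a compact Hindman space that is not a van der Waerden space.
\end{abstract}

\maketitle

\section{Convergence along a superfilter}

A sequence with finitely many values has a constant subsequence, and a sequence
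in a compact metric space has a convergent one. A partition theorem says that
the constant subsequence can be found on a large set of indices, and one may ask
in which spaces the same holds for the convergent subsequence. Kojman
\cite{KojW, KojH} studied this question for the theorems of van der Waerden and
Hindman. We approach it through superfilters, which Samet and Tsaban \cite{ST}
used to derive new partition theorems from the finitary character of the old ones.

Throughout, $\N=\{1,2,\dots\}$ and all spaces are Hausdorff. \emph{Almost all}
means all but finitely many, and $A\sub^*B$ means that $A\sm B$ is finite.

\begin{defn}
A \emph{superfilter} is a nonempty family $\cS$ of infinite subsets of $\N$,
closed under supersets, such that whenever a member of $\cS$ is split into two
parts, one of the parts is in $\cS$.

A space $X$ is an \emph{$\cS$-space} if each $f\colon\N\to X$ converges on some
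$Q\in\cS$, that is, the subsequence $(f(n))_{n\in Q}$ converges.
\end{defn}

If we remove from a member of $\cS$ a set that is not in $\cS$, for instance a
finite set, we are left with a member of $\cS$.

\begin{exam}
\mbox{}
\begin{enumerate}
\item For the superfilter of all infinite sets, we obtain the sequentially
compact spaces.
\item Let $\AP$ consist of the sets that contain arithmetic progressions of every
finite length. By van der Waerden's Theorem, $\AP$ is a superfilter. The
$\AP$-spaces are the \emph{van der Waerden spaces} of \cite{KojW}.
\end{enumerate}
\end{exam}

Hindman's Theorem calls for a different kind of convergence. For an infinite set
$D=\{d_1<d_2<\dots\}\sub\N$, let $D^{(m)}=\{d_m,d_{m+1},\dots\}$. Let $\FS(D)$ be
the set of sums of nonempty finite subsets of $D$, and
$\Delta(D)=\{d_j-d_i : i<j\}$.

\begin{defn}[Kojman \cite{KojH}, Shi \cite{Shi}]
$X$ is a \emph{Hindman space} if for each $f\colon\N\to X$ there are an infinite
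$D\sub\N$ and a point $z\in X$ such that each neighborhood of $z$ contains
$f[\FS(D^{(m)})]$ for some $m$. If this holds with $\Delta$ in place of $\FS$,
then $X$ is \emph{differentially compact}.
\end{defn}

Hindman spaces are differentially compact: Replace $D$ by the set of partial sums
$d_1+\dots+d_n$. Compact metric spaces are both van der Waerden and Hindman, and
Kojman showed that neither property follows from sequential compactness. Telling
the two properties apart turned out to be harder.

\begin{thm}[Kojman--Shelah \cite{KS}]\label{KS}
The Continuum Hypothesis implies that there is a van der Waerden space that is
not Hindman.
\end{thm}

Jones \cite{Jones} weakened the hypothesis to Martin's Axiom for
$\sigma$-centered forcing notions. Filip\'ow, Kowitz, and Kwela \cite{FKK}
developed a general method for separating classes of this type under the
Continuum Hypothesis. To our knowledge, both parts of the following problem have
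remained open. The second is due to Jones, see \cite{Jones, FKKT}.

\begin{prob}\label{problem}
\mbox{}
\begin{enumerate}
\item Can the conclusion of Theorem \ref{KS} be proved in ZFC?
\item Is it consistent that there is a Hindman space that is not van der Waerden?
\end{enumerate}
\end{prob}

We answer both questions in the affirmative (Theorems \ref{zfc} and \ref{converse}).

Samet and Tsaban call a superfilter \emph{compactly generated} if membership in it
amounts to containing a finite set from each of countably many families. We need
a quantitative form of this notion.

\begin{defn}\label{unif}
A superfilter $\cS$ is \emph{uniformly generated} if there are families
$\cF_1,\cF_2,\dots$ of finite subsets of $\N$ such that:
\begin{enumerate}
\item $A\in\cS$ if and only if $A$ contains a member of $\cF_n$ for each $n$.
\item For each $n$, the sizes of the members of $\cF_n$ are bounded.
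\item Whenever a member of $\cF_{n+1}$ is split into two parts, one of the parts
contains a member of $\cF_n$.
\end{enumerate}
\end{defn}

By (3), each member of $\cF_{n+1}$ contains a member of $\cF_n$. Thus, a set that
contains a member of $\cF_n$ for infinitely many $n$ is in $\cS$.

\begin{exam}\label{examples}
$\AP$ is uniformly generated. Let $\cF_n$ consist of the arithmetic progressions
of length $l_n$. By the finite form of van der Waerden's Theorem, (3) holds if
the numbers $l_n$ increase quickly enough.

The \emph{Folkman superfilter} consists of the sets that contain, for each $l$,
all nonempty subsums of some sequence of $l$ natural numbers. It is uniformly
generated for the same reason, by the Finite Unions Theorem \cite{GRS}.
\end{exam}

\begin{lem}[Samet--Tsaban \cite{ST}]\label{ppoint}
Let $\cS$ be a uniformly generated superfilter.
\begin{enumerate}
\item For all members $P_1\supseteq P_2\supseteq\dots$ of $\cS$, there is
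$Q\in\cS$ such that $Q\sub P_1$ and $Q\sub^*P_n$ for all $n$.
\item Each function on a set $P\in\cS$ is constant or finite-to-one on some
$Q\in\cS$ with $Q\sub P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Pick $F_n\in\cF_n$ with $F_n\sub P_n$, and let $Q=\bigcup_nF_n$.

(2) If no fiber of the function is in $\cS$, enumerate the fibers, let $P_n$ be
$P$ without the first $n$ of them, and apply (1).
\end{proof}

This lemma uses only the first condition of Definition \ref{unif}. The other two
let us pass from sequences to longer chains. Recall that $\fb$ is the least size
of a family of functions from $\N$ to $\N$ that no single function dominates
almost everywhere. It is a regular uncountable cardinal. For this and the other
cardinal characteristics used below, see \cite{Blass}.

\begin{thm}\label{chain}
Let $\cS$ be a uniformly generated superfilter, $P\in\cS$, and $\lambda<\fb$ an
ordinal. Let $Y_\beta\notin\cS$, $\beta<\lambda$, be subsets of $\N$ with
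$Y_\beta\sub^*Y_\gamma$ for $\beta<\gamma$. Then there is $Q\in\cS$ such that
$Q\sub P$ and $Q\cap Y_\beta$ is finite for all $\beta<\lambda$.
\end{thm}
\begin{proof}
We may assume that $\lambda>0$. It suffices to take care of cofinally many
$\beta$. If some countable set $\{\beta_1,\beta_2,\dots\}$ is cofinal in
$\lambda$, apply Lemma \ref{ppoint} to the sets
$P\sm(Y_{\beta_1}\cup\dots\cup Y_{\beta_n})$.

Assume that $\lambda$ has uncountable cofinality. For each $\beta$ there is $k$
such that $Y_\beta$ contains no member of $\cF_k$. Passing to a cofinal subchain,
we may assume that one $k$ serves for all $\beta$.

Fix $n\ge k$, and choose pairwise disjoint subsets $G_1,G_2,\ldots\in\cF_{n+1}$ of
$P$. Their sizes are bounded, so there is a largest $r\ge 0$ such that, for some
$\beta$, we have $|G_i\cap Y_\beta|\ge r$ for infinitely many $i$. Fix such a
$\beta$, and pass to a subsequence on which this inequality always holds.

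We claim that for each $\gamma$, the set $G_i\sm Y_\beta$ is disjoint from
$Y_\gamma$ for almost all $i$. If $\gamma\le\beta$, this follows from
$Y_\gamma\sub^*Y_\beta$. If $\gamma>\beta$, then for almost all $i$ we have
$G_i\cap Y_\beta\sub G_i\cap Y_\gamma$ and, by the maximality of $r$,
$|G_i\cap Y_\gamma|\le r$. For these $i$, the two intersections are equal. This
proves the claim.

As $n\ge k$, the set $G_i\cap Y_\beta$ contains no member of $\cF_n$. By Definition
\ref{unif}(3), there is $F_{n,i}\in\cF_n$ with $F_{n,i}\sub G_i\sm Y_\beta$. For each
$\gamma$, choose $h_\gamma(n)$ such that $F_{n,i}\cap Y_\gamma=\emptyset$ for all
$i\ge h_\gamma(n)$.

Do this for all $n\ge k$. Since $\lambda<\fb$, there is a function $h$ such that
for each $\gamma$, $h_\gamma(n)\le h(n)$ for almost all $n$. The set
$Q=\bigcup_{n\ge k}F_{n,h(n)}$ is as required.
\end{proof}

The related question of which filters can contain a tower is studied by Brendle,
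Farkas, and Verner \cite{BFV}. The last step of the proof uses $\fb$ as Kubi\'s and
Szeptycki \cite{KuSz} do in their work on convergence of functions on
$n$-element sets.

\section{An application to the Kojman--Shelah Theorem}

Fix increasing functions $g_\alpha\colon\N\to\N$, $\alpha<\fb$, such that no
function dominates all of them almost everywhere, and for $\beta<\alpha$ we have
$g_\beta(k)\le g_\alpha(k)$ for almost all $k$. For $n\in\N$, let $v(n)$ be the
largest $k$ such that $2^{k-1}$ divides $n$. Put
$$V_k=\{n : v(n)=k\},\qquad B_\alpha=\{n : n\le g_\alpha(v(n))\}.$$
Each $B_\alpha\cap V_k$ is finite. It follows that $B_\beta\sub^*B_\alpha$ for
$\beta<\alpha$.

\begin{lem}\label{unbdd}
Let $F_1,F_2,\dots$ be finite sets such that $v(n)\ge k$ for all $n\in F_k$. Then
there is $\alpha<\fb$ such that $F_k\sub B_\alpha$ for infinitely many $k$.
\end{lem}
\begin{proof}
There is $\alpha$ such that, for infinitely many $k$, $g_\alpha(k)$ is an upper
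bound of $F_k$. For these $k$ and for $n\in F_k$, we have
$n\le g_\alpha(k)\le g_\alpha(v(n))$.
\end{proof}

\begin{lem}\label{diff}
Each infinite subset of $\N$ contains a set $\{d_1<d_2<\dots\}$ for which there
are $k_1<k_2<\dots$ such that $v(d_j-d_i)=k_i$ whenever $i<j$.
\end{lem}
\begin{proof}
Let $k_1$ be least such that the given set meets more than one residue class
modulo $2^{k_1}$. It meets exactly two, and at least one of them in an infinite
set $C$. Pick $d_1$ in the given set from the other class. Repeat this with the
set of elements of $C$ greater than $d_1$, and so on.
\end{proof}

Let $K$ be the disjoint union of $\N$ and the interval of ordinals $[0,\fb]$. Put
$K_\alpha=B_\alpha\cup[0,\alpha]$ for $\alpha<\fb$, $K_\fb=K$, and
$K_{-1}=\emptyset$. Give $K$ the topology generated by the sets $K_\alpha$, the
singletons of $\N$, and the complements of all these. It is Hausdorff. Since
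$K_\beta\sub^*K_\alpha$ for $\beta<\alpha$, the sets
$$K_\alpha\sm(K_\beta\cup F)\qquad(-1\le\beta<\alpha,\ F\sub\N\text{ finite})$$
form a base at the ordinal $\alpha$. By induction on $\alpha$, each $K_\alpha$ is
compact, and in particular so is $K$.

Spaces of this form go back to Franklin and Rajagopalan \cite{FR}. Nyikos
\cite{Nyikos} used the ones coming from unbounded families in the study of
convergence properties.

\begin{thm}\label{K}
\mbox{}
\begin{enumerate}
\item Let $\cS$ be a uniformly generated superfilter and $P\in\cS$. Each
$f\colon P\to K$ converges on some $Q\in\cS$ with $Q\sub P$.
\item $K$ is not differentially compact.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{ppoint}, we may assume that $f$ is finite-to-one. Then the sets
$Y_\alpha=f^{-1}[K_\alpha]$ are $\sub^*$-increasing. Let $\alpha\le\fb$ be least
with $Y_\alpha\in\cS$.

If $\alpha<\fb$, Theorem \ref{chain} provides a subset $Q\in\cS$ of $Y_\alpha$ whose
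intersection with each $Y_\beta$, $\beta<\alpha$, is finite. On $Q$, $f$ converges
to $\alpha$.

Assume that $\alpha=\fb$. The ordinals below $\fb$ in the range of $f$ are bounded
below $\fb$, so their preimage is not in $\cS$. Neither is the finite set
$f^{-1}[\{\fb\}]$. Thus, we may assume that $f$ takes its values in $\N$. If
$f^{-1}[V_k]\in\cS$ for some $k$, then $f$ converges on this set to $\fb$, because
each $V_k\cap B_\beta$ is finite. Otherwise, there are subsets $F_k\in\cF_k$ of $P$
such that $v(f(n))\ge k$ for all $n\in F_k$. By Lemma \ref{unbdd}, there is
$\beta<\fb$ such that $f[F_k]\sub B_\beta$ for infinitely many $k$. Then
$Y_\beta\in\cS$, contrary to the choice of $\alpha$.

(2) Consider the inclusion of $\N$ in $K$. Assume that $D$ is infinite and each
neighborhood of $z$ contains some $\Delta(D^{(m)})$. This remains true for
infinite subsets of $D$, so we may assume that $D$ is as in Lemma \ref{diff}. The
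numbers $d_{i+1}-d_i$ converge to $z$, and by Lemma \ref{unbdd} infinitely many of
them lie in one $B_\alpha$, $\alpha<\fb$. As $K_\alpha$ is closed, $z\in K_\alpha$. As
it is open, $\Delta(D^{(m)})\sub B_\alpha$ for some $m$. But $\Delta(D^{(m)})$
contains infinitely many elements of $V_{k_m}$, a contradiction.
\end{proof}

This already settles Problem \ref{problem}(1). However, the example of Kojman and
Shelah has a more special form, and we can obtain this form as well.

A family $\cA$ of infinite subsets of $\N$ is \emph{almost disjoint} if any two of
its members have finite intersection. The space $\Phi(\cA)$ has the underlying
set $\N\cup\cA\cup\{\infty\}$. The points of $\N$ are isolated. The basic
neighborhoods of $A\in\cA$ are the sets $\{A\}\cup(A\sm F)$, with $F$ finite. Those
of $\infty$ are the complements of finite unions of sets of the forms $\{n\}$ and
$\{A\}\cup A$. This space is compact and sequential, and is first countable at all
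points other than $\infty$.

\begin{thm}\label{zfc}
There is, in ZFC, an almost disjoint family $\cA$ such that $\Phi(\cA)$ is an
$\cS$-space for every uniformly generated superfilter $\cS$, and is not
differentially compact. In particular, $\Phi(\cA)$ is a van der Waerden space that
is not Hindman.
\end{thm}
\begin{proof}
Say that $Y\sub\N$ is \emph{wide} if $Y\cap V_k$ is infinite for infinitely many $k$.
We choose one member of $\cA$ inside each wide set. That wide sets admit an almost
disjoint refinement is classical, and so is the use of unbounded families for
such purposes, see \cite{BDS}. We need a refinement whose members can be told
apart by limits in $K$.

Let $\Lambda$ be the set of ordinals below $\fb$ of cofinality $\omega$. For each
$\delta\in\Lambda$, fix $\delta_1<\delta_2<\dots$ with supremum $\delta$. For
$n\in B_\delta$, let $\ell_\delta(n)$ be the least $m$ such that $n\in B_{\delta_m}$ or
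$m=v(n)$, and let
$$\varphi_\delta(n)=2^{\ell_\delta(n)-1}(2v(n)-1).$$
We regard $\varphi_\delta$ as a partial function on $\N$. Where it is defined,
\begin{equation}\label{mono}
v(\varphi_\delta(n))=\ell_\delta(n)\le v(n).
\end{equation}

\begin{lem}\label{wide}
If $Y$ is wide, then $\varphi_\delta[Y]$ is wide for unboundedly many
$\delta\in\Lambda$.
\end{lem}
\begin{proof}
For each $\xi<\fb$, $v$ is unbounded on $Y\sm B_\xi$. By Lemma \ref{unbdd}, there is
$\beta(\xi)<\fb$ such that $T_\xi=(Y\sm B_\xi)\cap B_{\beta(\xi)}$ is infinite. Since
$\fb$ is regular and uncountable, unboundedly many $\delta\in\Lambda$ are closed
under the function $\beta$. Fix such a $\delta$.

Given $m$, take $m'$ with $\beta(\delta_m)\le\delta_{m'}$. The function $v$ is
finite-to-one on $T_{\delta_m}$. Almost all $n\in T_{\delta_m}$ lie in
$B_\delta\cap B_{\del�_{m'}}$, lie outside $B_{\delta_1}\cup\dots\cup B_{\delta_m}$, and
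satisfy $v(n)>m$. For these $n$, $m<\ell_\delta(n)\le m'$. Hence there is $l>m$ such
that $\ell_\delta(n)=l$ for infinitely many $n\in T_{\delta_m}$. On them $v$ takes
infinitely many values, so $\varphi_\delta[Y]\cap V_l$ is infinite.
\end{proof}

For $x\in\Lambda^\N$, let $\psi^x_0$ be the identity on $\N$ and
$\psi^x_k=\varphi_{x(k)}\circ\psi^x_{k-1}$. Say that an infinite set $A\sub\N$ has
\emph{address} $x$ if, for each $k\ge0$, $\psi^x_k$ is defined at almost all points of
$A$ and $v(\psi^x_k(n))\to\infty$ along $A$. In this case,
\begin{equation}\label{limit}
\psi^x_{k-1}(n)\text{ converges in $K$ to }x(k)\text{ along }A,\text{ for each }k\ge1.
\end{equation}
Indeed, let $\delta=x(k)$. Along $A$, the numbers $\psi^x_{k-1}(n)$ eventually lie in
$B_\delta$, and their $\ell_\delta$-values tend to infinity. Thus, they eventually
avoid each finite set and each $B_{\delta_m}$, and therefore each $B_\beta$ with
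$\beta<\delta$.

By \eqref{limit} and induction on $k$, a set has at most one address. Its infinite
subsets have the same address. Consequently, sets with distinct addresses have
finite intersection.

Let $Y$ be wide. Applying Lemma \ref{wide} repeatedly, with two choices at each
step, we obtain continuum many $x\in\Lambda^\N$ such that all sets $\psi^x_k[Y]$ are
wide. There are only continuum many wide sets, so by transfinite recursion we can
assign to each of them such a sequence $x_Y$, in a one-to-one manner. For each $k$,
pick $n_k\in Y$ with $v(\psi^{x_Y}_k(n_k))\ge k$. By \eqref{mono},
$v(\psi^{x_Y}_j(n_k))\ge k$ for all $j\le k$. Thus, $A_Y=\{n_k : k\in\N\}$ is an
infinite subset of $Y$ with address $x_Y$, and the family
$\cA=\{A_Y : Y\text{ is wide}\}$ is almost disjoint.

$\Phi(\cA)$ is an $\cS$-space: Let $f\colon\N\to\Phi(\cA)$. By Lemma \ref{ppoint}, we
may assume that $f$ is finite-to-one on some $P_0\in\cS$, and that $f[P_0]$ is
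contained in $\N$ or in $\cA\cup\{\infty\}$. In the latter case, $f$ converges on $P_0$
to $\infty$. In the former, define members $P_0\supseteq P_1\supseteq\dots$ of $\cS$
and $x\in\Lambda^\N$ as follows. The function $\psi^x_{k-1}$ depends only on
$x(1),\dots,x(k-1)$. Extend $\psi^x_{k-1}\circ f$ to all of $P_{k-1}$, giving it the
value $\fb$ where it is undefined. By Theorem \ref{K}(1), it converges in $K$ on some
$P_k\in\cS$ with $P_k\sub P_{k-1}$. Let $x(k)$ be the limit if it is in $\Lambda$, and
any element of $\Lambda$ if it is not.

Take $Q\in\cS$ with $Q\sub P_0$ and $Q\sub^*P_k$ for all $k$. If $f[Q]\cap A_Y$ is
infinite, then \eqref{limit} gives $x_Y(k)=x(k)$, by induction on $k$. Hence at most
one $A\in\cA$ has infinite intersection with $f[Q]$. If there is none, then $f$
converges on $Q$ to $\infty$. If there is one, then $f$ converges to $A$ on
$Q\cap f^{-1}[A]$ and to $\infty$ on $Q\sm f^{-1}[A]$, whenever these sets are
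infinite, and one of them is in $\cS$.

$\Phi(\cA)$ is not differentially compact: Assume that each neighborhood of $z$
contains some $\Delta(D^{(m)})$, where $D$ is as in Lemma \ref{diff}. The set
$Y=\Delta(D)$ is wide. Since $v$ tends to infinity along $A_Y$, we have
$A_Y\sub^*\Delta(D^{(m)})$ for all $m$. Thus, the elements of $A_Y$ converge to $z$,
and $z$ is the point $A_Y$. Then $\Delta(D^{(m)})\sub A_Y$ for some $m$. This is
impossible, because $A_Y\cap V_{k_m}$ is finite.
\end{proof}

\section{Back to Hindman's Theorem}

We turn to Problem \ref{problem}(2). If some function $f\colon\N\to\N$ mapped
$\FS(D)$ onto a member of $\AP$ for every infinite $D$, one would expect every
Hindman space to be van der Waerden. Filip\'ow, Kowitz, Kwela, and Tryba
\cite{FKKT} showed that, under the Continuum Hypothesis, Jones's problem is
equivalent to the question whether there is no such function. We prove that there
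is none.

Write $x\ll y$ if all nonzero binary digits of $x$ are in lower positions than all
nonzero binary digits of $y$. A \emph{block sequence} is an infinite set
$D=\{d_1\ll d_2\ll\dots\}$. Each element of $\FS(D)$ is a sum of distinct elements
of $D$ in a unique way, and so has a \emph{first} and a \emph{last} summand. A
\emph{condensation} of $D$ is a block sequence $E\sub\FS(D)$. In this case,
$\FS(E^{(m)})\sub\FS(D^{(m)})$ for all $m$. We use two extensions of Hindman's
Theorem.

\begin{thm}[Milliken \cite{Milliken}, Taylor \cite{Taylor}]\label{MT}
For each block sequence $D$ and each finite coloring of the pairs $x\ll y$ from
$\FS(D)$, there is a condensation $E$ of $D$ such that all pairs $x\ll y$ from
$\FS(E)$ have the same color.
\end{thm}

\begin{thm}[Taylor \cite{Taylor}]\label{canon}
For each block sequence $D$ and each function $f$ on $\FS(D)$, there is a
condensation $E$ of $D$ such that $f$ has one of the following forms on $\FS(E)$,
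where summands are taken with respect to $E$:
\begin{enumerate}
\item[(a)] $f$ is constant.
\item[(b)] $f(x)=f(y)$ if and only if $x,y$ have the same first summand.
\item[(c)] $f(x)=f(y)$ if and only if $x,y$ have the same last summand.
\item[(d)] $f(x)=f(y)$ if and only if $x,y$ have the same first summand and the same
last summand.
\item[(e)] $f$ is one-to-one.
\end{enumerate}
\end{thm}

Each of these forms persists under further condensation.

\begin{thm}\label{noAP}
For each block sequence $D$ and each $f\colon\FS(D)\to\N$, there is a condensation
$E$ of $D$ such that $f[\FS(E)]$ contains no arithmetic progression of length four.
\end{thm}
\begin{proof}
In this proof, a \emph{progression} is a quadruple $(a,a+d,a+2d,a+3d)$ with $d\neq0$.
Any two entries determine it, so
\begin{equation}\label{three}
\text{distinct progressions differ in at least three positions.}
\end{equation}
We may assume that $f$ has one of the forms (a)--(e) on $\FS(D)$. In case (a), there
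is nothing to prove.

Cases (b), (c), (d): For $x=\sum_{i\in s}d_i$, let $t(x)$ be $\{\min s\}$, $\{\max s\}$,
or $\{\min s,\max s\}$, respectively. The range $\cE$ of $t$ consists of all subsets
of $\N$ of size one or, in case (d), of size one or two. There is a one-to-one
function $g$ on $\cE$ such that $f(x)=g(t(x))$.

A \emph{pattern} is a quadruple $(t_1,\dots,t_4)$ of members of $\cE$ whose union is of
the form $\{1,\dots,r\}$. As $r\le 8$, there are finitely many patterns. For each of
them, color the sets $\{m_1<\dots<m_r\}$ according to whether the quadruple
$$\bigl(g(\{m_i : i\in t_j\})\bigr)_{j=1,\dots,4}$$
is a progression. By Ramsey's Theorem, some infinite $M$ is monochromatic for all
of these colorings. Let $E=\{d_m : m\in M\}$.

Assume that $f[\FS(E)]$ contains the entries of a progression. Then some pattern
yields a progression for all choices of $m_1<\dots<m_r$ in $M$. Its sets $t_j$ are
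distinct. For each $i\le r$, there are two choices that differ only in $m_i$. The
resulting progressions differ exactly in the positions $j$ with $i\in t_j$. By
\eqref{three}, each $i$ belongs to at least three of the sets $t_j$. Thus,
$3r\le 8$ and $r\le 2$. But $\{1,2\}$ does not have four distinct nonempty subsets.

Case (e): For a quadruple $a=(a_1,\dots,a_4)$ of elements of $\FS(D)\cup\{0\}$, sets
$I,J\sub\{1,2,3,4\}$, and $x\ll y$, put
$$u_j(x,y)=a_j+\chi_I(j)\,x+\chi_J(j)\,y\qquad(j=1,\dots,4),$$
where $\chi$ denotes characteristic functions. Say that the pair $(x,y)$ is
\emph{good} for $(a,I,J)$ if all $u_j(x,y)$ are in $\FS(D)$ and their $f$-values, in
this order, form a progression.

Let $D_0=D$. Assume that $D_{n-1}$ and $e_1,\dots,e_{n-1}$ are defined. There are
finitely many triples $(a,I,J)$ in which each $a_j$ is the sum of a possibly empty
subset of $\{e_1,\dots,e_{n-1}\}$. By Theorem \ref{MT}, there is a condensation $D_n$ of
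$D_{n-1}$ such that, for each of these triples, either all pairs $x\ll y$ from
$\FS(D_n)$ are good or none is. Choose $e_n\in D_n$, with $e_{n-1}\ll e_n$ if $n>1$.
Then $E=\{e_1,e_2,\dots\}$ is a condensation of $D$, and $\FS(E^{(n)})\sub\FS(D_n)$ for
all $n$.

Assume that $w_1,\dots,w_4\in\FS(E)$, and that $(f(w_1),\dots,f(w_4))$ is a progression.
For each $n$, let $I_n$ be the set of all $j$ such that $e_n$ is a summand of $w_j$.
The nonempty sets $I_n$ are not all equal, since the numbers $w_j$ are distinct. Let
$J$ be the last nonempty one, let $n$ be the largest index with
$I_n\notin\{\emptyset,J\}$, and put $I=I_n$. Let $a_j$ be the sum of the summands of
$w_j$ that precede $e_n$, and let $y_0$ be the sum of all $e_m$ with $m>n$ and
$I_m=J$. Then $w_j=u_j(e_n,y_0)$ for all $j$. Thus, the pair $(e_n,y_0)$ is good for
$(a,I,J)$, and therefore so are all pairs $x\ll y$ from $\FS(E^{(n)})$.

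Take $x\ll z\ll y$ in $E^{(n)}$. The pairs
$$(x,y),\qquad(x+z,y),\qquad(x,z+y)$$
yield three progressions. As $f$ is one-to-one, the first and the second differ
exactly on $I$, the first and the third exactly on $J$, and the last two exactly on
the symmetric difference $I\mathbin{\triangle}J$. These three sets are nonempty, so by
\eqref{three} each has at least three elements. But if $I$ and $J$ are subsets of
$\{1,2,3,4\}$ with at least three elements each, then
$|I\mathbin{\triangle}J|\le 2$.
\end{proof}

In the terminology of \cite{FKKT}, Theorem \ref{noAP} implies that the van der Waerden
ideal is not below the Hindman ideal in the Kat\v{e}tov order.

\section{An additional application to Jones's problem}

We now derive the existence of a Hindman space that is not van der Waerden from a
hypothesis much weaker than the Continuum Hypothesis.

The cardinal $\fp$ is the least size of a family of subsets of $\N$, with all finite
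intersections infinite, such that no infinite set is almost contained in all of its
members. It is regular, and $\aleph_1\le\fp\le\fb$. As usual, $\fs$ is the splitting
number, $\non(\cN)$ is the least size of a set of reals that is not Lebesgue null,
and $\fc$ is the cardinality of the continuum.

\begin{thm}\label{converse}
Assume that $\fp=\max\{\fb,\fs\}$ or $\fp=\non(\cN)$. Then there is an almost disjoint
family $\cA$ such that $\Phi(\cA)$ is a Hindman space and is not van der Waerden.
\end{thm}

The hypothesis follows from the Continuum Hypothesis and from Martin's Axiom. It also
holds in the Cohen, random, Sacks, Miller, and Laver models \cite{Blass}. The proof
keeps track of the construction by a tree of splitting sets. This method is due to
Shelah \cite{Shelah}, see also \cite{MRS}. Corral, Guzm\'an, and L\'opez-Callejas
\cite{CGL} applied it to convergence of functions on $n$-element sets.

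\begin{proof}
The hypothesis is used only in the first lemma.

\begin{lem}\label{split}
There are sets $S_\alpha\sub\N$, $\alpha<\fp$, with the following property. Assume that
countably many infinite sequences are given, each consisting of pairwise disjoint
nonempty finite sets of bounded size. Then there is $\alpha$ such that each of these
sequences has infinitely many terms contained in $S_\alpha$, and infinitely many terms
disjoint from $S_\alpha$.
\end{lem}
\begin{proof}
By the second Borel--Cantelli Lemma, the subsets of $\N$ that are suitable for the given
sequences form a set of measure one. Thus, any family that is not null will do.

Kamburelis and W\k{e}glorz \cite{KW} proved that there is a family of size
$\max\{\fb,\fs\}$ such that, for each partition of $\N$ into finite intervals, some member
of the family contains infinitely many of the intervals and is disjoint from infinitely
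many. This family will do as well: Take a partition whose $j$th interval contains a term
of each of the first $j$ sequences.
\end{proof}

Write $S^0_\alpha=S_\alpha$ and $S^1_\alpha=\N\sm S_\alpha$. We have two kinds of
requirements to meet, and we treat them together.

A \emph{germ of the first kind} is a set $P\in\AP$. Its \emph{tails} are the sets
$P\sm[1,m]$, and its \emph{refinements} are its subsets that belong to $\AP$.

A \emph{germ of the second kind} is a function $f\colon\FS(D)\to\N$, where $D$ is a block
sequence, that has one of the forms (b)--(e) of Theorem \ref{canon}. Its \emph{tails} are
the sets $f[\FS(D^{(m)})]$, and its \emph{refinements} are its restrictions to the sets
$\FS(E)$, for condensations $E$ of $D$.

A germ \emph{ends in} a set $Y\sub\N$ if one of its tails is contained in $Y$. It
\emph{decides} $Y$ if it ends in $Y$ or in $\N\sm Y$. The tails of a germ are nonempty and
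decreasing. Their intersection is empty, because in each of the forms (b)--(e) the value
$f(x)$ determines the first or the last summand of $x$. Thus, the sets in which a germ
ends form a filter containing the cofinite sets. Passing to a refinement can only enlarge
this filter.

\begin{lem}\label{germs}
Let $r$ be a germ.
\begin{enumerate}
\item Given fewer than $\fp$ subsets of $\N$, some refinement of $r$ decides all of them.
\item If $r_1=r$ and each $r_{n+1}$ refines $r_n$, then some refinement of $r$ ends in every
set in which one of the germs $r_n$ ends.
\item There is $\alpha<\fp$ such that $r$ has a refinement ending in $S^0_\alpha$ and a
refinement ending in $S^1_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume first that $r$ is a set $P\in\AP$.

(1) As $\AP$ is a superfilter, there is an ultrafilter $\cU$ with $P\in\cU\sub\AP$. Replacing
some of the given sets by their complements, we may assume that they are all in $\cU$. For
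$n\in\N$ and $Y$ equal to $P$ or to one of the given sets, consider the set of all finite
arithmetic progressions of length at least $n$ in $P\cap Y$. These are fewer than $\fp$
subsets of a countable set, and their finite intersections are infinite. Take an infinite
family of progressions in $P$ that is almost contained in each of them. Its union is the
required refinement.

(2) For each $n$, choose an arithmetic progression of length $n$ in $r_n$, and take the union.

(3) For each $n$, choose a sequence of pairwise disjoint arithmetic progressions of length $n$
in $P$. With $\alpha$ as in Lemma \ref{split}, both $P\cap S^0_\alpha$ and $P\cap S^1_\alpha$ are
in $\AP$.

Assume now that $r$ is a function $f\colon\FS(D)\to\N$.

(1) There is an ultrafilter $\cU$, containing all sets $\FS(D^{(m)})$, that is idempotent with
respect to addition \cite[Lemma 5.11]{HS}. Let $Y-x=\{y : x+y\in Y\}$. For each $Y\in\cU$, the
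set $Y^\star=\{x\in Y : Y-x\in\cU\}$ is in $\cU$, and $Y^\star-x\in\cU$ for all $x\in Y^\star$
\cite[Lemma 4.14]{HS}.

For each given set, the preimage under $f$ of this set or of its complement is in $\cU$. Let
$\cY$ consist of these members of $\cU$. As $|\cY|<\fp$, there is an infinite $C\sub\FS(D)$ that
is almost contained in each of the sets $\FS(D^{(m)})$, $Y^\star$, and $Y^\star-x$, where
$Y\in\cY$ and $x\in Y^\star$. For $Y\in\cY$, choose $h_Y\colon\N\to\N$ such that $x+c\in Y^\star$
whenever $x\in Y^\star$, $x\le k$, $c\in C$, and $c>h_Y(k)$. As $\fp\le\fb$, one function $h$
dominates each $h_Y$ almost everywhere. Choose a block sequence
$E=\{e_1\ll e_2\ll\dots\}\sub C$ with
$$e_{n+1}>h(e_1+\dots+e_n)\quad\text{for all }n.$$
Given $Y\in\cY$, take $m$ such that $E^{(m)}\sub Y^\star$ and $h_Y(k)\le h(k)$ for all $k\ge e_m$.
By induction on $n\ge m$, all nonempty subsums of $e_m,\dots,e_n$ are in $Y^\star$. Hence
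$\FS(E^{(m)})\sub Y$.

(2) Let $\FS(D_n)$ be the domain of $r_n$. Choose $e_n\in D_n$ with $e_1\ll e_2\ll\dots$, and
restrict $f$ to the finite sums of these numbers.

(3) In case (b), apply Lemma \ref{split} to the sequence of singletons $\{f(d_j)\}$. For each
$i\in\{0,1\}$, take $E=\{d_j : f(d_j)\in S^i_\alpha\}$. In the other cases, $f(x)$ determines the
last summand of $x$. For each finite $u\sub\N$, the sets
$$F_{u,j}=\Bigl\{f\Bigl(d_j+\sum_{l\in s}d_l\Bigr) : s\sub u\Bigr\},$$
for $j$ greater than all elements of $u$, are therefore pairwise disjoint. Their sizes are at
most $2^{|u|}$. Apply Lemma \ref{split} to these sequences. For each $i\in\{0,1\}$, choose
$j_1<j_2<\dots$ such that $F_{\{j_1,\dots,j_{n-1}\},j_n}\sub S^i_\alpha$ for all $n$, and take
$E=\{d_{j_1},d_{j_2},\dots\}$. In all cases, $f[\FS(E)]\sub S^i_\alpha$.
\end{proof}

A \emph{node} is a function $\tau\colon\alpha\to\{0,1\}$, where $\alpha<\fp$. Nodes are ordered
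by inclusion. A germ \emph{follows} $\tau$ if it ends in $S_\beta^{\tau(\beta)}$ for all
$\beta<\alpha$. Two germs that follow incomparable nodes end in disjoint sets.

\begin{lem}\label{nodes}
For each germ there are $\fc$ pairwise incomparable nodes, each followed by some refinement of
this germ.
\end{lem}
\begin{proof}
Assume that a germ $r$ follows $\sigma$. Let $\alpha$ be the least ordinal as in Lemma
\ref{germs}(3). It is not in the domain of $\sigma$. By Lemma \ref{germs}(1), $r$ has refinements
$r^0,r^1$ that end in $S^0_\alpha,S^1_\alpha$, respectively, and decide all $S_\beta$,
$\beta<\alpha$. By the minimality of $\alpha$, they decide each of these sets in the same way.
Thus, $r^0$ and $r^1$ follow two incomparable extensions of $\sigma$.

Start with the given germ and the empty node, and iterate this to obtain a binary tree of germs
and nodes. Along each infinite branch, the union of the nodes is a node, since $\fp$ is regular
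and uncountable. By Lemma \ref{germs}(2), some refinement of the given germ follows it. Distinct
branches yield incomparable nodes.
\end{proof}

Enumerate all germs as $r_\xi$, $\xi<\fc$. By recursion on $\xi$, we choose a refinement $q_\xi$ of
$r_\xi$, a node $\tau_\xi$, and a set $Z_\xi\notin\AP$ such that:
\begin{enumerate}
\item[(i)] $q_\xi$ follows $\tau_\xi$, and there is no $\eta<\xi$ with $\tau_\xi\sub\tau_\eta$.
\item[(ii)] $q_\xi$ decides $Z_\eta$ whenever $\eta<\xi$ and $\tau_\eta\sub\tau_\xi$.
\item[(iii)] If $q_\xi$ is of the first kind, then $Z_\xi$ is an infinite subset of $q_\xi$. If it is
of the second kind, then $Z_\xi$ is its range.
\end{enumerate}
At stage $\xi$, each earlier node extends at most one of the $\fc$ nodes that Lemma \ref{nodes}
provides for $r_\xi$. Thus, we can satisfy (i). The earlier nodes are distinct, so fewer than $\fp$
of them are contained in $\tau_\xi$. By Lemma \ref{germs}(1), a further refinement satisfies (ii).
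For a germ of the first kind, let $Z_\xi$ be an infinite subset in which each element is more than
twice the preceding one. For a germ of the second kind, refine once more by Theorem \ref{noAP}, so
that its range is not in $\AP$.

Let $\cA$ consist of the sets $Z_\zeta$ with $q_\zeta$ of the first kind. Observe that:
\begin{equation}\label{later}
\text{If $q_\zeta$ is of the first kind, $\xi<\zeta$, and $\tau_\xi\sub\tau_\zeta$, then
$Z_\zeta\cap Z_\xi$ is finite.}
\end{equation}
Indeed, $q_\zeta$ decides $Z_\xi$, and a member of $\AP$ cannot be almost contained in a set that is
not in $\AP$.

$\cA$ is almost disjoint: Let $\xi<\zeta$ be indices of germs of the first kind. By (i), either
$\tau_\xi\sub\tau_\zeta$ and \eqref{later} applies, or the two nodes are incomparable and
$q_\xi\cap q_\zeta$ is finite.

Each $q_\xi$ of the second kind decides each $Z_\zeta\in\cA$: If $\tau_\xi$ and $\tau_\zeta$ are
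incomparable, then $q_\xi$ ends in a set that has finite intersection with $Z_\zeta$, and hence in
$\N\sm Z_\zeta$. If they are comparable, then by (i) the smaller index has the shorter node. For
$\zeta<\xi$, use (ii). For $\xi<\zeta$, the range of $q_\xi$ has finite intersection with $Z_\zeta$ by
\eqref{later}, and again $q_\xi$ ends in $\N\sm Z_\zeta$.

$\Phi(\cA)$ is Hindman: Let $f\colon\N\to\Phi(\cA)$. By Theorems \ref{MT} and \ref{canon}, there is a
block sequence $D$ such that $f[\FS(D)]$ is contained in $\N$ or in $\cA\cup\{\infty\}$, and $f$ has one
of the forms (a)--(e) on $\FS(D)$. In case (a), we are done. In the other cases, each finite set is
disjoint from some $f[\FS(D^{(m)})]$. If the values are in $\cA\cup\{\infty\}$, it follows that $D$ and
$z=\infty$ are as required. If they are in $\N$, then the restriction of $f$ to $\FS(D)$ is a germ
$r_\xi$. Let $\FS(E)$ be the domain of $q_\xi$. If $q_\xi$ ends in some $A\in\cA$, then $E$ and $z=A$ are
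as required. Otherwise, $q_\xi$ ends in the complement of each member of $\cA$, and we take $E$ and
$z=\infty$.

$\Phi(\cA)$ is not van der Waerden: Assume that the inclusion of $\N$ in $\Phi(\cA)$ converges on a set
$P\in\AP$. Then $P=r_\xi$ for some $\xi$, and $Z_\xi\sub P$. The limit must be the point $Z_\xi$, so
$P\sub^*Z_\xi$. This contradicts $Z_\xi\notin\AP$.
\end{proof}

\begin{cor}
It is consistent that neither of the classes of compact van der Waerden spaces and compact Hindman
spaces contains the other.\qed
\end{cor}

\section{Final comments}

Every Hindman space is an $\cS$-space for the Folkman superfilter: Cut $D$ into consecutive finite
pieces of growing sizes, and take the union of their sets of subsums. By Example \ref{examples} and
Theorem \ref{zfc}, the converse fails in ZFC. Thus, the finite and the infinite versions of the
Finite Sums Theorem define different classes of compact spaces.

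Kubi\'s and Szeptycki \cite{KuSz} call a space \emph{$2$-Ramsey} if for each function $f$ from the
two-element subsets of $\N$ to the space there are an infinite $D$ and a point each of whose
neighborhoods contains the $f$-images of all pairs from some $D^{(m)}$. Composing a sequence with the
map $\{a,b\}\mapsto|a-b|$ shows that such spaces are differentially compact. Hence Theorem \ref{zfc}
also provides, in ZFC, a van der Waerden space that is not $2$-Ramsey.

Our two answers differ in strength. Theorem \ref{zfc} needs no additional axiom, whereas Theorem
\ref{converse} does use one. This suffices for Problem \ref{problem}(2), but we have not been able to
remove the hypothesis.

\begin{prob}
Is it consistent that every Hindman space is van der Waerden?
\end{prob}

By Theorem \ref{converse}, a model for this must satisfy both $\fp<\max\{\fb,\fs\}$ and
$\fp<\non(\cN)$.

\end{document}
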